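\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[american]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On the rate at which multidimensional tori displace chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The abundance of chaos is studied in the phase model of a periodically driven chain of $N\ge3$ self-oscillators, with coupling and driving of order $\kappa$. We prove that for every $\gamma>1$ the frequencies at which the topological entropy exceeds $\kappa^\gamma$ fill a volume $\kappa^{3+o(1)}$. The entropy averaged over the frequencies is of exact order $\kappa^4$. These exponents do not depend on $N$. The upper bounds hold for every network without cycles of length three or four, and also for Lyapunov exponents of typical orbits. The lower bounds hold for all ratios of driving to coupling outside a discrete set.
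\end{abstract}

\section{INTRODUCTION}

Whether a system with many oscillatory modes typically moves on a torus or on a chaotic set is an old question of synchronization theory \cite{PRK}. Landau and Hopf expected tori \cite{LH}. Ruelle, Takens and Newhouse showed that an arbitrarily small perturbation of such a motion can produce a strange attractor \cite{RT}, but their theorem does not say how often this happens in a given model. Kuznetsov, Sataev and Turukina \cite{KST} examined a driven chain of three oscillators numerically. They found that four-frequency tori and chaos are comparable at moderate coupling, while at weak coupling the tori leave little room for chaos. They also asked how the picture depends on the number of oscillators.

Later computations have traced tori of higher dimension \cite{KKST}, measured the shares of tori and chaos for torus maps \cite{YK,SM}, and classified chaotic sets of three phase oscillators \cite{Pik}. On the rigorous side, KAM theory shows that at coupling $\kappa$ the tori of maximal dimension occupy all frequencies outside a set of volume $O(\kappa)$ \cite{KAM}. Chaos is known to occur in double resonances \cite{BGKM}, whose volume is of order $\kappa^2$. A similar count of resonances underlies the heuristic theory of weak chaos in Hamiltonian lattices \cite{Ham}. We know of no earlier proof of the rate at which chaos actually disappears.

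In this paper we show that for the driven chain the exponent is three, for every $N\ge3$ and every power-law threshold of detection. The main step is to prove that double resonances make a negligible contribution. We then show that triple resonances do produce chaos, however weak the coupling.

\section{PHASE EQUATIONS}

Consider the phase equations
\begin{equation}\label{model}
\dot\psi=\omega+\kappa f(\psi),\qquad
f(\psi)=-\sum_jK_j\,k_j\sin(k_j\cdot\psi),\qquad \psi\in\T^N,
\end{equation}
with $N\ge3$ and fixed weights $K_j>0$. Here $\omega$ is the vector of detunings from the driving frequency. Each \emph{link} $k_j$ is either $\mathbf e_i-\mathbf e_{i'}$, which couples two oscillators, or $\mathbf e_i$, which drives one. We regard the force as an extra vertex and assume that the graph has no cycles of length at most four. Equivalently,
\begin{equation}\label{girth}
\text{any four or fewer distinct links are linearly independent.}
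\end{equation}

The \emph{chain} has $k_1=\mathbf e_1$, $K_1=\beta$, and $k_j=\mathbf e_j-\mathbf e_{j-1}$, $K_j=1$ for $2\le j\le N$. For $N=3$, after a shift of all phases by $\pi$, this is Eq.~(5) of \cite{KST}, with coupling $\mu=2\kappa$ and driving amplitude $b=\beta\kappa$.

Let $h(\omega,\kappa)$ be the topological entropy of (\ref{model}). Let $\lambda(\omega,\kappa)$ be the largest upper Lyapunov exponent that can be observed, that is, its essential supremum over initial phases. Then
\begin{equation}\label{lh}
\lambda\le h\le C\kappa .
\end{equation}
The second inequality holds because the vector field has Lipschitz constant $O(\kappa)$. For the first, a $C^\infty$ map $F$ has entropy $\lim_n n^{-1}\log\int\max_i\|\wedge^i\nabla F^n\|\,d\psi$ \cite{Koz}, and one applies Chebyshev's inequality and the Borel--Cantelli lemma. Put
\[
B=[-1,1]^N,\qquad V(\kappa,\delta)=\vol\{\omega\in B:\ h(\omega,\kappa)>\delta\kappa\}.
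\]

\begin{theorem}\label{upper}
Assume (\ref{girth}). For every $a>0$ there is $C_a$ such that
\[
V(\kappa,\delta)\le C_a\,\kappa^3\delta^{-a}\qquad\text{for all }\kappa,\delta\in(0,1].
\]
\end{theorem}

\begin{theorem}\label{lower}
Consider the chain with $N\ge3$. For every $\beta>0$ outside a set that is finite in each bounded interval, there are $c,\delta_0>0$ such that $V(\kappa,\delta_0)\ge c\kappa^3$ for all small $\kappa$. If $N=3$ and $\beta$ is small enough, the same holds with $\lambda$ in place of $h$.
\end{theorem}

Putting $\delta=\kappa^{\gamma-1}$, or integrating over $\delta$, we obtain for these chains
\begin{equation}\label{laws}
\vol\{\omega\in B:h>\kappa^\gamma\}=\kappa^{3+o(1)}\quad(\gamma>1),
\qquad c\kappa^4\le\int_Bh\,d\omega\le C\kappa^4 .
\end{equation}
For $N=3$ and small $\beta$, both statements also hold for $\lambda$, the quantity charted in \cite{KST}. For $N=3$ the identity $h(\omega,\kappa)=\kappa h(\omega/\kappa,1)$ shows further that $\kappa^{-4}\int_Bh\,d\omega$ tends to a finite positive limit.

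We now reduce Theorem~\ref{upper} to a problem with two slow phases. From here on we use the slow time $\kappa t$, so that $\dot\psi=\hat\omega+f(\psi)$ with $\hat\omega=\omega/\kappa$.

Fix an integer $n$ and let $\mathcal K=\{k\in\Z^N:0<|k|_1\le2n\}$. Choose $k',k'',k'''\in\mathcal K$ in turn, each minimizing $|k\cdot\hat\omega|$ among the vectors independent of the preceding ones. Let $\Lambda$ be the lattice of integer points in the plane of $k'$ and $k''$. For $\eps$ a power of $1/2$, the \emph{zone} $Z(\Lambda,\eps)$ consists of the $\omega\in B$ with this lattice and with $1/\eps<|k'''\cdot\hat\omega|\le2/\eps$. There are finitely many lattices. The zones with $\eps\le\eps_*$ cover $B$ up to a set of volume $C(\kappa/\eps_*)^3$.

By (\ref{girth}), $\Lambda$ contains at most two links. A link is primitive, and a pair of links has a $2\times2$ minor equal to $\pm1$. Hence these links can be included in a basis of $\Lambda$, which we complete to a basis of $\Z^N$. Let $(s,\nu)\in\mathbb R^2\times\mathbb R^{N-2}$ be the scalar products of $\hat\omega$ with the basis vectors. In the zone $|s|\le C/\eps$, while $\nu$ lies in a ball of radius $C/\kappa$ and in one of finitely many slabs of width $C/\eps$. Since $d\omega=\kappa^Nds\,d\nu$, a subset of the zone whose sections $\nu=\mathrm{const}$ have area at most $C\eps^{3/2}$ has volume at most $C\kappa^3\eps^{1/2}$.

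\begin{proposition}
For every integer $m\ge1$ there are $n$, $\eps_0$ and $C$ with the following property. In every section $\nu=\mathrm{const}$ of every zone with $\eps\le\eps_0$, one has $h\le C\kappa\eps^m$ outside a set of $s$ of area $C\eps^{3/2}$.
\end{proposition}

This implies Theorem~\ref{upper}. Take $m\ge3/a$ and the largest power $\eps_*\le\eps_0$ of $1/2$ with $C\eps_*^m\le\delta$. Then $V\le C\kappa^3(\eps_*^{-3}+\sum_\eps\eps^{1/2})\le C\kappa^3\delta^{-a}$.

To average the equations in a zone, we put $\psi=\varphi+\sum_{i\le n}\Psi_i(\varphi)$ and seek $\dot\varphi=\hat\omega+\sum_{i\le n}g_i(\varphi)+\dots$, with $\Psi_i$ and $g_i$ of degree $i$ in $f$. The terms of degree $i$ give
\[
(\hat\omega\cdot\nabla)\Psi_i+g_i=\Big[f\big(\varphi+\textstyle\sum_{i'}\Psi_{i'}\big)\Big]_i-\sum_{i'<i}\nabla\Psi_{i'}\,g_{i-i'} .
\]
We let $g_i$ be the part of the right side with harmonics in $\Lambda$ and solve for $\Psi_i$. All divisors $|k\cdot\hat\omega|$ exceed $1/(2\eps)$, even if $s$ is moved by $c/\eps$. The coefficients of $g_i$ contain $i-1$ divisors and those of $\Psi_i$ contain $i$. Each differentiation in $s$ adds one more.

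In the angles $(x,y)\in\T^2\times\T^{N-2}$ given by our basis, we obtain
\begin{equation}\label{nf}
\dot x=X(x,s)+R_1,\qquad \dot y=Y(x,s)+R_2,\qquad \|R\|_{C^1}\le\eta:=\eps^{n-1}
\end{equation}
for small $\eps$. Derivatives of $X$ and $Y$ of each fixed positive order are bounded. Moreover,
\begin{equation}\label{X}
X=s+X^0(x)+O(\eps),\qquad \partial_sX=\mathrm{Id}+O(\eps^2),
\end{equation}
where $X^0$ is the contribution of the links in $\Lambda$, and the errors may be differentiated in $x$.

If $\Lambda$ contains two links, then $g_2$ is constant. Indeed, its harmonics have the form $\pm k_j\pm k_{j'}\in\Lambda$ with $k_j,k_{j'}\notin\Lambda$, and by (\ref{girth}) such a vector is zero.

\section{DYNAMICS OF TWO SLOW PHASES}

In this section we prove the Proposition. A flow on $\T^2$ has no entropy, but near a homoclinic loop even a very small remainder can create a horseshoe. We show that the parameters at which the remainder matters are rare.

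Put
\[
d=\eps^{3/2},\qquad \vartheta=\eps^{7/4},\qquad T=\eps^{-4m}.
\]
The letter $D$ denotes a power of $1/\eps$ with an absolute exponent, which may change from line to line. We shall choose $\rho$, then $1/Q$, then $\eta$ as successively higher powers of $\eps$. The last choice fixes $n$. Constants $c,C$ may depend on $n$, but no exponent chosen earlier does, and $\eps_0$ is chosen last. An orbit of (\ref{nf}) is called \emph{recurrent} if it is recurrent in both directions of time. Such an orbit cannot cross the boundary of a strictly trapping region.

\begin{lemma}\label{cone}
The following holds for all $s$ outside a set of area $Cd$.

(i) At each zero of $X$, the real parts of the eigenvalues of $\nabla X$ have modulus at least $1/D$. Every point with $|X|\le\rho$ is within $D\rho$ of a zero.

(ii) There is a unit linear form $\tau$ such that $|\tau(X)|\ge2\vartheta|X|$ at all points of recurrent orbits where $|X|\ge\rho$.
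\end{lemma}

\begin{proof}
We first remove the $s$ for which $|X|\le\eps^4$ and $|\det\nabla X|\le\eps^2$ at some point $x$. Such $s$ are bounded. By (\ref{X}), the equation $X=0$ defines $s=S(x)$ with bounded derivatives. At the point in question, $|s-S(x)|\le C\eps^4$ and $|\det\nabla S|\le C\eps^2$. Cover $\T^2$ by $C\eps^{-4}$ squares of side $\eps^2$. The removed values coming from one square lie within $C\eps^4$ of a parallelogram of area $C\eps^6$ and perimeter $C\eps^2$. Hence the removed area is at most $C\eps^2$.

For the remaining $s$, Newton's method gives the second claim of (i). For the first, it remains to bound the trace from below at zeros with positive determinant.

Call $s$ \emph{far} if the convex hull of $X(\T^2)$ is at distance at least $cd$ from the origin. Then there are no zeros. The hull has bounded diameter and $\vartheta\ll d$, so the direction of its nearest point gives (ii). We now consider the three possible numbers of links in $\Lambda$.

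\emph{No links.} Here $X=s+O(\eps)$. After we remove the disc $|s|\le C\eps$, every $s$ is far.

\emph{One link.} For a constant $K>0$ and a linear form $\ell$ independent of $x_1$,
\[
X_1=s_1-K\sin x_1+O(\eps),\qquad \ell(X)=\ell(s)+O(\eps).
\]
Remove the set where both $|\ell(s)|\le C\eps$ and $\big||s_1|-K\big|\le\eps^{1/2}$. A remaining $s$ is far or satisfies $|s_1|<K-\eps^{1/2}$.

In the latter case, any circle $x_1=\mathrm{const}$ with $|s_1-K\sin x_1|>C\eps$ bounds a trapping annulus, together with one of the circles $x_1=\pm\pi/2$. Recurrent orbits and zeros avoid these circles. On them, therefore, $|\partial_1X_1|\ge c\eps^{1/4}$. Since $\partial_2X_2=O(\eps)$, this bounds the trace. Along an orbit,
\[
\tfrac{d}{dt}X_1=(\partial_1X_1)X_1+O(\eps|X|+\eta),\qquad \tfrac d{dt}\ell(X)=O(\eps|X|+\eta).
\]
If $|X_1|-|\ell(X)|$ ever exceeded $\rho^2$ on a recurrent orbit, it would grow exponentially in one direction of time. This is impossible, so (ii) holds with $\tau$ proportional to $\ell$.

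\emph{Two links.} Call them $k_1,k_2$, with signs chosen so that $l_0=k_1\cdot k_2\in\{0,1\}$, and put $l_i=|k_i|^2$. If $l_0=1$, then $l_1l_2\ge2$. Since $g_2$ is constant,
\[
X=v+O(\eps^2)\ \text{ in }C^1,\qquad
v=\begin{pmatrix}l_1&l_0\\ l_0&l_2\end{pmatrix}u,\qquad u_i=p_i-K_i\sin x_i ,
\]
where $s\mapsto p$ is close to a fixed invertible linear map. Remove the $d$-neighborhood of the boundary of the rectangle $|p_i|\le K_i$. Outside the rectangle, $s$ is far.

Inside it, $u_i$ ranges over $[-U_i^-,U_i^+]$ with $U_i^\pm\ge d$. At any zero, $|\cos x_i|\ge c\sqrt d$. A positive determinant forces the two cosines to have the same sign, so the trace has modulus at least $c\sqrt d$. This proves (i).

The lines $\cos x_i=0$ cut $\T^2$ into four squares. Each contains a zero $P$, by the Poincar\'e--Miranda theorem. When working in one square, we change $p$ by $O(\eps^2)$ so that $u(P)=0$. On that square $|\sin x_i-\sin P_i|\ge|\cos P_i|\,|x_i-P_i|/\pi$, and hence
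\begin{equation}\label{rel}
|X-v|\le C\eps^2|x-P|\le C\eps^{5/4}|v| .
\end{equation}

If $l_0=0$, the lines $\cos x_i=0$ bound trapping annuli, so a recurrent orbit stays in one square. There $\xi=x-P$ obeys $\dot\xi_i=c_i(t)\xi_i+O(\eps^2|\xi|+\eta)$, where $c_i$ has constant sign and $|c_i|\ge c\sqrt d$. A solution bounded for all time satisfies $|\xi|\le D\eta$. Thus $|X|<\rho$ on recurrent orbits, and (ii) holds trivially.

Let $l_0=1$. We prove (ii) with $\tau=(x_1+x_2)/\sqrt2$, by showing that no recurrent orbit passes over a point $x^0$ where $|X|\ge\rho$ and $|X_1+X_2|\le\frac12|X_1-X_2|$.

Exchanging indices, we may assume $X_1<0<X_2$ at $x^0$. Two further substitutions preserve these signs and the form of the system. The first is $(x_1,x_2)\to(-x_2,-x_1)$, which exchanges $U_1^-$ with $U_2^+$ and $l_1$ with $l_2$. Since $l_1l_2>16/9$, it lets us assume $U_1^-\le\frac34l_2U_2^+$. The second is $x_i\to\pi-x_i$, $t\to-t$, which lets us assume $\cos x_2^0\ge0$.

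We work in $[-\frac\pi2,\frac{3\pi}2]\times[-\frac\pi2,\frac\pi2]$ and take $P$ in the square of $x^0$ (the left one if $x_1^0=\pi/2$). After the change of $p$ we still have $U_1^-\le\frac45l_2U_2^+$. By (\ref{rel}), the values at $x^0$ satisfy
\[
-v_1^0,\ v_2^0\ \ge\ c|v^0|\ge c\rho,\qquad u_1^0<0<u_2^0 .
\]
Choose $q\in(-\frac\pi2,\frac\pi2)^2$ with $v(q)=c_0d\,(1,-1)$, where $c_0>0$ is small. Then $u_1(q)>0>u_2(q)$, so $q_1<x_1^0$ and $q_2>x_2^0$. Consider the region with the following sides.
\begin{itemize}
\item The left side is on $x_1=q_1$. There $u_2\ge u_2(q)$, so $v_1\ge c_0d$.
\item The top is $x_2=q_2$, $q_1\le x_1\le x_1^0$. There $u_1\le u_1(q)$, so $v_2\le-c_0d$.
\item The right side is $x_1=x_1^0$, $x_2^0\le x_2\le q_2$. It lies in the square of $P$, and $-v_1=-v_1^0+(u_2^0-u_2)\ge c(|v|+\rho)$.
\item If $x_1^0\le\pi/2$, the bottom is on $x_2=x_2^0$. It lies in the square of $P$, and $v_2=v_2^0+(u_1-u_1^0)\ge c(|v|+\rho)$.
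\item If $x_1^0>\pi/2$, the bottom first follows the curve $u=tu^0$, $t\ge1$, in the square of $P$. This curve runs down and to the left, and $v=tv^0$ points up and to the left. It ends at a point $x^1$ with $x_1^1=\pi/2$ or $x_2^1=-\pi/2$. From there the bottom continues horizontally, with $v_2\ge l_2u_2(x^1)-U_1^-$. This bound equals $v_2(x^1)\ge cd$ in the first case, and is at least $l_2U_2^+/5\ge cd$ in the second.
\end{itemize}
By (\ref{rel}), and since $\eps^2\ll d$ and $\eta\ll\rho$, the velocity $\dot x$ points strictly inward on every side, for every $y$. So $x^0$ lies on the boundary of a trapping region, as required.
\end{proof}

Fix a symmetric $\eps^2$-net of $O(\eps^{-2})$ unit forms $\tau$, and complete each form to orthonormal coordinates $(\tau,z)$. Determinants below are taken in these coordinates. An \emph{arc} is a Lipschitz curve $x(t)$ in the covering plane, of duration at most $T$, along which
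\[
|\dot x-X|\le\eta,\qquad |X|\ge\rho,\qquad X_\tau\ge\vartheta|X|
\]
for one $\tau$ of the net. By Lemma~\ref{cone}, a piece of a recurrent orbit with $|X|\ge\rho$ and duration at most $T$ projects to an arc. Every arc is a graph $z(\tau)$ with slope at most $2/\vartheta$. Put
\[
G=X_z/X_\tau,\qquad E(\tau)=\exp\int^\tau\partial_zG\,d\tau .
\]
Thus $E$ measures the transverse stretching along the arc.

An arc is a \emph{connection} if its ends lie within the distance $D\rho$ of Lemma~\ref{cone}(i) from two distinct saddles in the plane. It is a \emph{canard} if $E(\tau_0),E(\tau_1)\ge QE(\tau_*)$ for some $\tau_0<\tau_*<\tau_1$. The name recalls slow--fast orbits that are first attracting and then repelling \cite{GI}. The next lemma is a quantitative use of the comparison principle for rotated vector fields \cite{Duff}.

\begin{lemma}\label{rare}
For a suitable choice of $\rho$, $Q$ and $\eta$, the remaining $s$ that admit a connection or a canard form a set of area at most $\eps^2$.
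\end{lemma}

\begin{proof}
Both conditions are closed in $s$, so Fubini's theorem applies. Fix $\tau$ and a line in the $s$-plane parallel to the $z$-axis, with coordinate $\sigma$. By (\ref{X}) and $\eps^2\ll\vartheta$,
\begin{equation}\label{mono}
\det(\xi,\partial_\sigma X)\ge\vartheta|\xi|/8\qquad\text{whenever }\xi_\tau\ge\vartheta|\xi|/4 .
\end{equation}

\emph{Connections.} Cut the line into intervals of length $w=1/D$, with a sufficiently large exponent. Over one interval, the saddles allowed by Lemma~\ref{cone}(i) continue to smooth branches. There are at most $D$ of them on the torus, and they are separated by much more than $w^{3/4}/\vartheta$. The derivatives of their positions and eigenvectors are bounded by a power of $1/\eps$ that does not depend on $w$. An arc has length at most $CT/\eps$, so at most $DT^2$ pairs of branches can be connected, up to translation.

Suppose that the same pair $P,P'$ is connected by an arc $z$ at $\sigma$ and by an arc $\tilde z$ at $\sigma+\Delta$, where $\sqrt\rho\le\Delta\le w$. Put $r=\Delta^{3/4}$. Up to the section $\tau=\tau(P(\sigma))+r$, both arcs stay within $Dr$ of their initial saddles. Variation of constants for the stable component shows that each arc is then within $D(\rho+r^2)$ of the unstable eigenline of its saddle. In particular, the unit unstable eigenvector $e$ can be oriented so that $e_\tau\ge\vartheta/4$ throughout the interval.

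Since $\partial_\sigma P=-(\nabla X)^{-1}\partial_\sigma X$, the number $\det(e,\partial_\sigma P)$ equals $\det(e,\partial_\sigma X)$ divided by the modulus of the stable eigenvalue. By (\ref{mono}) it is at least $c\vartheta$. Thus the eigenline rises with $\sigma$, and on our section
\[
\tilde z-z\ge c\vartheta\Delta-D(\rho+r^2+r\Delta)>0 .
\]
The same calculation for the stable eigenline at $P'$ has the opposite sign. It gives $\tilde z<z$ at $\tau=\tau(P'(\sigma))-r$.

However, at any common point of the arcs, (\ref{mono}) gives
\[
\det\big(X(x,\sigma),X(x,\sigma+\Delta)\big)\ge\vartheta\rho\Delta/8\gg\eta/\eps .
\]
So $\tilde z-z$ increases at each of its zeros, which is a contradiction. Each pair of branches therefore accounts for a length at most $\sqrt\rho$. Summing over pairs, intervals, lines and forms, we get an area at most $DT^2\sqrt\rho$. We choose $\rho$ so that this is below $\eps^2/2$.

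\emph{Canards.} Choose a power $A$ of $1/\eps$, depending only on $T$ and $\rho$, with the following properties. We have $A\ge T$, and arcs have length at most $A$ and satisfy $|dz/d\tau-G|\le A\eta$. Within distance $1/A$ of an arc, in $x$ and in $\sigma$, the function $G$ and its derivatives up to order two are bounded by $A$, and $\partial_\sigma G\ge1/A$. The last property follows from (\ref{mono}).

Shorten a canard and normalize $E$ so that $E=1$ at its ends, $E\le1$ between them, and $\min E\le1/Q$. Translate its initial point into a fixed period cell. Label the canard by the cells of size $A^{-5}$ that contain $\sigma$ and its two ends. The number of labels is $A^{O(1)}$.

Take canards $z,\tilde z$ with the same label, at $\sigma$ and at $\sigma+\Delta$, where $\Delta\ge4A^2\eta$. Cut $\tilde z$, or extend it by solving $dz/d\tau=G$, so that both have the same domain. With $E$ taken along $z$, put $H=(\tilde z-z)/E$. At both ends $|H|\le W:=A^{-3}$. As long as $|H|\le4W$, Taylor's formula gives
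\[
\frac{dH}{d\tau}\ge-16AW^2+\frac{\Delta}{2AE}.
\]
The first term contributes at most $16A^2W^2\le W/2$ over the whole arc. Hence $H$ cannot fall to $-2W$. It cannot reach $4W$ either, because it could not then return to $W$. So the inequality holds throughout.

Since $|d(1/E)/d\tau|\le A/E$, we have $\int d\tau/E\ge(Q-1)/A$. Therefore $\Delta\le6WA^2/(Q-1)\le1/Q$. The total area is at most $A^{O(1)}(1/Q+\eta)$, which is below $\eps^2/2$ for suitable $Q$ and $\eta$.
\end{proof}

For the parameters that are left, a long recurrent orbit segment is determined with high accuracy by its positions at four moments.

\begin{lemma}\label{count}
Let $s$ be outside the sets removed in Lemmas \ref{cone} and \ref{rare}, and put $r_*=e^{-\sqrt T}$. The recurrent orbits can be divided into $e^{C\sqrt T}$ classes so that two orbits of one class stay $r_*$-close for $0\le t\le T$.
\end{lemma}

\begin{proof}
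Let $t_1$ and $t_2$ be the first and last moments in $[0,T]$ at which $|X|\le\rho$. If there are none, the whole segment is one arc. Otherwise the pieces before $t_1$ and after $t_2$, when present, are arcs.

Between $t_1$ and $t_2$, each excursion into $|X|>\rho$ is an arc whose ends lie within $D\rho$ of zeros. A recurrent orbit that comes this close to a sink or a source stays within $D\rho$ of it for all time. Variation of constants shows this in one direction of time, and recurrence gives the other. Hence two distinct zeros would be saddles, and the excursion would be a connection. So the zeros coincide, and the slope bound shows that the excursion has diameter at most $D\rho$. The whole middle piece thus stays within $D\rho$ of one zero $P$.

Let $(\xi,\zeta)$ be the difference of two orbits in $(x,y)$. On an interval $[t',t'']\subset[0,T]$ where both are this close to $P$,
\[
\dot\xi=\nabla X(P)\xi+O(D\rho|\xi|+\eta|\zeta|),\qquad |\dot\zeta|\le C|\xi|+\eta|\zeta| .
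\]
We integrate the stable component of $\xi$ from $t'$ and the unstable one from $t''$. This gives
\[
\sup|\xi|\le D\big(|\xi(t')|+|\xi(t'')|+\eta\sup|\zeta|\big),\qquad
\sup|\zeta|\le2|\zeta(t')|+CT\sup|\xi| .
\]
So the difference is at most $DT$ times its size at the two ends.

Next, suppose that the first orbit follows an arc. Write $\xi=\xi^\parallel X+\xi^\perp e_z$, where $e_z$ is the unit vector along the $z$-axis. As long as $|\xi|\le\eta$,
\[
\dot\xi^\perp=\frac{\dot E}{E}\,\xi^\perp,\qquad
\dot\xi^\parallel=\frac{\partial_zX_\tau}{X_\tau}\,\xi^\perp,\qquad
\dot\zeta=\nabla Y\,\xi ,
\]
up to errors $A^{O(1)}\eta(|\xi|+|\zeta|)$. Let $t_*$ be a moment at which $E$ is largest. As we move away from $t_*$ in either direction, $E$ never grows by a factor $Q$ over any subinterval, since that would produce a canard. Hence all propagators of this triangular system directed away from $t_*$ are bounded by $QA^{O(1)}$. We take $\eta$ so small that, by Gronwall's inequality, the errors at most double this bound. A difference of size $Cr_*^2$ at $t_*$ therefore stays below $QA^{O(1)}r_*^2\ll\eta$ on the whole arc.

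Now record $\lceil t_1\rceil$, $\lfloor t_2\rfloor$ and the integer parts of the moments $t_*$, whenever they are defined. Record also the cubes of side $r_*^2$ that contain the orbit at these times. Differences grow by a bounded factor in unit time, so orbits with the same record stay $QA^{O(1)}r_*^2<r_*$ apart. There are at most $(T+2)^4(C/r_*^2)^{4N}\le e^{C\sqrt T}$ records.
\end{proof}

It remains to control the scales below $r_*$. We use the following known fact, which goes back to Yomdin for surfaces \cite{Yom}. Let $F$ be an analytic map of $\T^N$ whose derivative extends holomorphically to a strip $|\mathrm{Im}\,\psi|<r_0$ and is bounded there by $C_0$. On a compact invariant set, the entropy of $F$ exceeds the growth rate of the number of $r$-distinguishable orbit segments by at most
\begin{equation}\label{tail}
C\,\frac{\log|\log r|}{|\log r|}\qquad(r<c),
\end{equation}
where $c$ and $C$ depend only on $N$, $r_0$ and $C_0$. Indeed, the excess is bounded by the tail entropy \cite[Theorem 2.4]{Bow}. Theorem~A of \cite{BLY} bounds the latter in terms of the derivatives of $F$ and the constants of the Yomdin--Gromov lemma. Binyamini and Novikov proved that those constants grow polynomially, which gives the rate (\ref{tail}) \cite[Theorem 5]{BN}.

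Let $F$ be the time-one map of $\dot\psi=\hat\omega+f(\psi)$. The real vector $\hat\omega$ enters neither the estimate $|\mathrm{Im}\,\dot\psi|\le C|\mathrm{Im}\,\psi|$ nor the variational bound. So $r_0$ and $C_0$ do not depend on it. The closure of the set of recurrent points carries all invariant measures, and hence all the entropy. Applying Lemma~\ref{count} to successive intervals of length $T$, and (\ref{tail}) with $r=Cr_*$, we get
\[
\frac h\kappa\le\frac{C}{\sqrt T}+\frac{C\log T}{\sqrt T}\le C\eps^m .
\]
This proves the Proposition and Theorem~\ref{upper}. \qed

\section{DYNAMICS OF THREE SLOW PHASES}

We now prove Theorem~\ref{lower}, beginning with $N=3$. In the variables $\chi=\psi_1$, $x_1=\psi_2-\psi_1$, $x_2=\psi_2-\psi_3$, the chain reads
\begin{equation}\label{three}
\begin{aligned}
\dot x_1&=3p+\alpha-2\sin x_1-\sin x_2+\beta\sin\chi,\\
\dot x_2&=3p-\alpha-\sin x_1-2\sin x_2,\\
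\dot\chi&=\nu+\sin x_1-\beta\sin\chi .
\end{aligned}
\end{equation}
Here $(p,\alpha,\nu)$ is an invertible linear function of $\hat\omega$. For $\nu>1+\beta$ there is a global return map $\Pi$ to the section $\chi=0$.

\emph{A homoclinic loop.} Let $\alpha=\beta=0$, and put $\tau=(x_1+x_2)/2$, $z=(x_1-x_2)/2$. Then
\[
\dot\tau=3p-3\sin\tau\cos z,\qquad \dot z=-\cos\tau\sin z .
\]
This symmetric chain is reversible (compare \cite{TP}). It has the first integral
\[
I=\frac{\sin\tau-p\cos z\,(1+2\sin^2z)}{\sin^3z},\qquad
\partial_zI=\frac{\dot\tau}{\sin^4z},\qquad \partial_\tau I=-\frac{\dot z}{\sin^4z}.
\]
Take $p=\sqrt3/2$. The point $(\tau,z)=(\pi/2,\pi/6)$ is a saddle with eigenvalues $\pm\sqrt3/2$. Its level $I=-1$ is the curve
\[
\sin\tau=\Phi(z):=p\cos z\,(1+2\sin^2z)-\sin^3z .
\]
Since $\Phi'=3\sin z\,\sin(\pi/3-2z)$, the function $\Phi$ decreases from $1$ to $-1$ on $[\pi/6,\pi/2]$. On the corresponding branch over $\pi/2<\tau<5\pi/2$ we have $\dot\tau=-\Phi'(z)\sin z>0$. This branch is therefore a homoclinic orbit $x(t)$ on the torus. We choose the origin of time so that $\tau(0)=3\pi/2$.

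\emph{Splitting of the loop.} With $\chi$ as time, (\ref{three}) is a periodically forced planar system. For small $\alpha$ and $\beta$, the saddle continues to a hyperbolic periodic orbit. Let $\Theta(\chi;\alpha,\beta)$ be the difference of the values of $I$ on its unstable and stable manifolds, taken at $\tau=3\pi/2$ and phase $\chi$. Since $\dot I=\alpha\,\partial_zI+\beta\sin\chi\,\partial_{x_1}I$, Melnikov's formula \cite[Sec.~4.5]{GH} gives
\begin{equation}\label{mel}
\Theta=\alpha M_0+\beta\,\mathrm{Im}\big(e^{i\chi}M(\nu)\big)+O(\alpha^2+\beta^2),
\end{equation}
where
\[
M_0=\int_{\pi/2}^{5\pi/2}\frac{d\tau}{\sin^4z}>0,\qquad
M(\nu)=\int_{-\infty}^{\infty}e^{i\nu t}\,e^{i\int_0^t\sin x_1\,dt'}\,\partial_{x_1}I(x(t))\,dt .
\]
The factor $\partial_{x_1}I$ decays exponentially and equals $3p/2$ at $t=0$. So $M$ is the Fourier transform of a nonzero, exponentially decaying function. It is real analytic, and its zeros are isolated.

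Now fix any $\beta_1>0$ and let $|\beta|\le\beta_1$. In the time $\chi/\nu$, with $x_1$ replaced by $x_1+(\beta/\nu)\cos\chi$, the planar system differs from the undriven one by $O(1/\nu)$. The same is true of its derivatives in $x$ and $\alpha$. For large $\nu$, the periodic orbit and its invariant manifolds therefore persist for all these $\beta$, as in the averaging theorem \cite[Sec.~4.1]{GH}. The function $\Theta$ is analytic, and $\Theta$ and $\partial_\alpha\Theta$ are uniformly close to their values at $\beta=0$. In particular, $\partial_\alpha\Theta>0$ for small $\alpha$.

Fix such a $\nu$ with $M(\nu)\ne0$. The mean of $\Theta$ over $\chi$ vanishes on an analytic curve $\alpha=\alpha(\beta)$ with $\alpha(0)=0$. Along this curve, the first Fourier coefficient of $\Theta$ is analytic in $\beta$. By (\ref{mel}), its derivative at $\beta=0$ is nonzero. So it has only finitely many zeros in $[0,\beta_1]$.

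For any other $\beta$, the function $\Theta$ takes both signs. Since $\partial_\alpha\Theta>0$, Sard's theorem provides a nearby $\alpha$ for which $\Theta$ has a simple zero. This is a transverse homoclinic point. By the Smale--Birkhoff theorem \cite[Sec.~5.3]{GH}, some iterate $\Pi^k$ stretches two disjoint strips of a rectangle $\mathcal R$ strictly across $\mathcal R$.

\emph{Longer chains.} Let $(\hat\omega_1,\hat\omega_2,\hat\omega_3)$ range over a small ball around the values just found. If $N>3$, require also $|\omega_4|\ge1/2$. These conditions define a subset of $B$ of volume at least $c\kappa^3$.

For $N>3$, the only new term in the first three equations is $\sin(\psi_4-\psi_3)$ in $\dot\psi_3$. Replacing $\psi_3$ by $\psi_3+\cos(\psi_4-\psi_3)/\hat\omega_4$ reduces it to $O(\kappa)$. So the $x$-component of the $k$-th return map is uniformly close to $\Pi^k$, whatever the other phases do.

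We use the crossing argument of \cite{KY}. Take a path in $\mathcal R\times\T^{N-3}$ that crosses $\mathcal R$ in the stretched direction. Over each of the two strips, it contains a subpath whose image is again such a path. By induction, all $2^j$ itineraries of length $j$ occur. Each return takes a bounded slow time, so $h>\delta_0\kappa$ for some $\delta_0>0$. This proves the first claim of Theorem~\ref{lower}.

\emph{Strange attractors.} Let $N=3$, fix $\nu>2$ with $M(\nu)\ne0$, and let $\beta>0$ be small. By (\ref{mel}), there is a quadratic homoclinic tangency at
\[
\alpha=\beta|M(\nu)|/M_0+O(\beta^2)>0,
\]
and it is unfolded with nonzero speed as $\alpha$ varies.

The divergence of (\ref{three}) is $-2\cos x_1-2\cos x_2-\beta\cos\chi$. For $\beta=0$, the saddle has $\sin x_{1,2}=p\pm\alpha$ and $\cos x_1<0<\cos x_2$. The corrections of first order in $\beta$ are harmonic in $\chi$ and have zero mean. So the mean divergence on the periodic orbit is $-4\sqrt3\,\alpha+O(\alpha^2+\beta^2)$, which is negative at the tangency.

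Thus the two multipliers are positive and their product is less than one. The ratio of their logarithms differs from $-1$ but tends to $-1$ as $\beta\to0$. Hence, for small $\beta$, they have no resonances up to any prescribed order, and Sternberg's linearization theorem applies.

We can now use the theorem of Mora and Viana \cite{MV}, in the form of \cite[Theorem 9]{WY}. It concerns a generic unfolding of a quadratic tangency of such a dissipative saddle. For a set of parameters of positive measure, it gives an attractor with an SRB measure that has a positive Lyapunov exponent. This exponent is seen from a set of initial points of positive area.

The hypotheses persist under small changes of $p$ and $\nu$. By Fubini's theorem, $\lambda(\hat\omega,1)>0$ on a bounded set of positive volume. For some $\delta_0>0$, the same is true of the inequality $\lambda(\hat\omega,1)>\delta_0$. Scaling by $\kappa$ completes the proof. \qed

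\section{CONCLUSION}

As the coupling decreases, chaos in a driven chain recedes according to the laws (\ref{laws}). Three is the least number of oscillators for which the phase equations can be chaotic, and adding more does not change the exponents. For comparison, complete synchronization exists exactly when $|\omega_j+\dots+\omega_N|\le\kappa K_j$ for all $j$, a classical condition (compare \cite{EK}) that defines a volume $2^N\beta\kappa^N$. At weak coupling, horseshoes are therefore of the same order of abundance as complete synchronization for three oscillators, and more abundant for longer chains.

These results concern the phase equations with driving proportional to the coupling, and the constants depend on $N$. They bound the set where $h$ exceeds an arbitrary power of $\kappa$, but not the whole set where $h>0$. That stronger estimate is not proved here. Neither is the lower bound for attractors when $N>3$, or the upper bound for networks with short cycles.

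\end{document}
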